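\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{booktabs}

\title{Tight Competitive Bounds for Online Vertex Cover on Forests and under Vertex Arrivals}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Competitive Bounds for Online Vertex Cover}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Online algorithms}
\keywords{Online vertex cover, randomized algorithms, forests, vertex arrivals, lower bounds}

\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal competitive ratio of online vertex cover on forests under edge arrivals.
Bosek, Gutowski, Putra and Zych-Pawlewicz recently gave a $7/4$-competitive algorithm for the fractional problem, while the best lower bound was about $1.6910$.
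We give a randomized algorithm that attains $7/4$ with an \emph{integral} cover.
We also prove that no fractional or randomized algorithm does better, already on growing trees of maximum degree four.
The lower bound comes from a general construction in which a single random walk schedules all arrivals.
The same construction settles fractional vertex cover under general vertex arrivals: the ratio $\approx1.9008$ of Wang and Wong is optimal, even on bipartite graphs.
The previous lower bound in that model was about $1.8244$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In the online vertex cover problem a graph is revealed gradually, and the algorithm must keep a set of vertices that meets every edge seen so far.
A vertex that enters the set stays there.
In the fractional version the algorithm keeps nondecreasing vertex weights, and the two weights on each edge must add up to at least one.
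The \emph{competitive ratio} compares the (expected) cost of the algorithm with the offline optimum.

Taking both endpoints of every uncovered edge gives ratio $2$.
When edges arrive one by one, neither randomization nor fractional weights improve on this, even on bipartite graphs~\cite{TangZ26}.
On forests, fractional weights do help.
Bosek, Gutowski, Putra and Zych-Pawlewicz~\cite{BosekGPZ26} maintain a $7/4$-competitive fractional cover together with a $4/7$-competitive fractional matching.
For matching they complete the picture: $4/7$ is attainable by a randomized integral algorithm, and it cannot be beaten.
For vertex cover, both corresponding questions remained open.
The best lower bound was $(9-\sqrt5)/4\approx1.6910$~\cite{Bromblik26}, and we know of no earlier integral algorithm for forests with ratio below $2$.

The arguments for matching do not carry over.
The hard instance in~\cite{BosekGPZ26} is one fixed sequence of edges, whereas every fixed sequence on a forest admits a $3/2$-competitive evolving cover~\cite{Baligacs26}.
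A tight lower bound must therefore exploit uncertainty about the future.
On the algorithmic side, the usual rounding of a fractional cover~\cite{WangW15} needs a bipartition that is fixed in advance.
In a forest, a later edge may connect two trees in either orientation.

We resolve both questions.
Our lower-bound method also applies when \emph{vertices} arrive one at a time, where it closes a gap left by Wang and Wong~\cite{WangW15}.

\subparagraph*{Our results.}
The first theorem strengthens the vertex cover guarantee of~\cite[Theorem~1]{BosekGPZ26} from fractional to integral covers.

\begin{restatable}{theorem}{randomizedtheorem}\label{thm:randomized}
Integral vertex cover on forests under edge arrivals admits a randomized online algorithm that is $7/4$-competitive against an oblivious adversary.
\end{restatable}

\begin{restatable}{theorem}{treetheorem}\label{thm:trees}
Let $c<7/4$. Every fractional or randomized online vertex cover algorithm fails to be $c$-competitive on some growing tree of maximum degree at most four.
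\end{restatable}

Thus the optimal ratio on forests is exactly $7/4$, for fractional and for randomized integral algorithms.
For the third theorem, let $\kappa\approx1.1997$ be the unique solution in $(1,\infty)$ of $\ln\frac{\kappa+1}{\kappa-1}=2\kappa$, and put
\[
\beta^\star:=\frac e2\sqrt{\kappa^2-1}\approx0.9008\text{.}
\]

\begin{restatable}{theorem}{vertextheorem}\label{thm:vertex}
Under general vertex arrivals, no fractional or randomized online vertex cover algorithm has competitive ratio below $1+\beta^\star$, even on bipartite graphs.
This matches the fractional algorithm of Wang and Wong.
\end{restatable}

\subparagraph*{Outline.}
We review earlier results in \cref{sec:related} and fix the models in \cref{sec:preliminaries}.
\Cref{thm:randomized} is proved in \cref{sec:randomized}.
\Cref{sec:hardness} develops the random-walk construction and derives \cref{thm:trees}.
\Cref{sec:vertex} applies the construction to vertex arrivals.

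\section{Related work}\label{sec:related}

Wang and Wong~\cite{WangW15} studied online vertex cover as a generalization of ski rental.
If only one side of a bipartite graph arrives online, the optimal ratio is $e/(e-1)$.
For general vertex arrivals they gave a fractional algorithm with ratio about $1.9008$ and a lower bound of about $1.753$.
Lu~\cite{Lu26} raised the lower bound to $1+\sqrt e/2\approx1.8244$, and showed that this is the limit of his recurrence on complete bipartite graphs.
Tang~\cite{Tang26} proved that the reciprocal of the Wang--Wong ratio is optimal for fractional \emph{matching}.
As noted in~\cite{Lu26,TangZ26}, hardness of matching does not by itself imply hardness of vertex cover.

Under edge arrivals, the trivial ratios are optimal on bipartite graphs.
This was shown by Gamlath, Kapralov, Maggiori, Svensson and Wajc~\cite{Gamlath19} for matching, and by Tang and Zhang~\cite{TangZ26} for vertex cover.
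The latter proof hides an independent set from the algorithm and finally attaches a leaf to every vertex outside it.
We borrow this last step, variants of which also appear in~\cite{WangW15,Lu26}.
Our way of hiding the set is different.

On forests, Buchbinder, Segev and Tkach~\cite{BuchbinderST19} obtained ratio $5/9$ for matching.
For fractional vertex cover, Balig\'acs et al.~\cite{Baligacs26} obtained $11/6$.
Independently of each other, Bienkowski~\cite{Bienkowski26} improved this to $4-\sqrt5$ and Bosek et al.~\cite{BosekGPZ26} to $7/4$.
The lower bound $(9-\sqrt5)/4$ is due to Bromblik~\cite{Bromblik26}, as reported in~\cite{BosekGPZ26}.

Several of our ingredients come from these works.
Keeping a surplus in each component to pay for later merges is the accounting of~\cite{BosekGPZ26,Bienkowski26}.
Our function $h$ in \cref{sec:randomized} is a reparametrization of the cover function of~\cite{BosekGPZ26}.
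Measuring the surplus against every offline solution parallels the analysis of randomized matching in~\cite{BosekGPZ26}, which adapts an argument of Jiang and Zhang~\cite{JiangZ26}.
Our hard trees branch in the same pattern as the hard trees for matching in~\cite{BosekGPZ26}, but on a random schedule.
Finally, the function $g$ in \cref{sec:vertex} is the allocation function of~\cite{WangW15} with its argument reflected.

\section{Preliminaries}\label{sec:preliminaries}

A \emph{vertex cover} of $G=(V,E)$ is the complement of an independent set.
A \emph{fractional vertex cover} is a vector $y\in[0,1]^V$ with $y_u+y_v\geq1$ for all $uv\in E$.
We write $y(U)=\sum_{v\in U}y_v$, so the cost of $y$ is $y(V)$.
On bipartite graphs the integral and fractional optima coincide.

In the \emph{edge arrival} model, $V$ is known and the edges are revealed one by one.
In the \emph{general vertex arrival} model, the vertices are revealed one by one, each with its edges to earlier vertices.
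A \emph{growing tree} starts with one vertex, and each later vertex comes with exactly one edge.
It is an input in both models.

After each arrival the algorithm must hold a cover of the revealed graph.
An integral cover may only gain vertices, and fractional weights may only increase.
Let $\alg$ be the cost of the algorithm and $\opt$ the optimum for the revealed graph.
The algorithm is \emph{$c$-competitive} if $\E[\alg]\leq c\cdot\opt$ after every arrival, on every input fixed independently of its random choices.

The expected weights of a randomized algorithm, integral or fractional, form a deterministic fractional algorithm with the same expected cost.
It therefore suffices to prove lower bounds for deterministic fractional algorithms.

\section{Randomized algorithm}\label{sec:randomized}

The algorithm keeps a random cover $K$ and deterministic numbers $y_v=\Pr[v\in K]$.
Suppose that an edge $uv$ arrives, and let $a=y_u$ and $b=y_v$.
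Its endpoints lie in different components, so it is uncovered with probability $(1-a)(1-b)$.
A \emph{split} for $(a,b)$ is a pair $(d_u,d_v)$ of nonnegative numbers with
\[
d_u+d_v=(1-a)(1-b)\text{.}
\]
The split tells us how to divide this probability between the endpoints.

\begin{algorithm}[H]
\caption{Randomized vertex cover}\label{alg:cover}
$K\gets\emptyset$, and $y_v\gets0$ for all $v\in V$\\
\ForEach{arriving edge $uv$}{
  choose a split $(d_u,d_v)$ for $(y_u,y_v)$ by rules (R1)--(R4) below\\
  \If{$u\notin K$ and $v\notin K$}{
    using a fresh coin, add $u$ to $K$ with probability $d_u/(d_u+d_v)$; otherwise add $v$
  }
  $y_u\gets y_u+d_u$, $y_v\gets y_v+d_v$
}
\end{algorithm}

We first check that $y$ records the right probabilities (\cref{lem:marginals}).
We then introduce a surplus and bound how much a split can cost (\cref{lem:split}).
Finally, we state the rules and show that they keep the surplus nonnegative (\cref{lem:invariant}).

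\begin{lemma}\label{lem:marginals}
If the splits depend only on the revealed edges, then $\Pr[v\in K]=y_v$ for every vertex $v$ at all times.
\end{lemma}
\begin{proof}
We use induction on the arrivals.
The part of $K$ inside a component depends only on the coins of the edges of that component.
So when $uv$ arrives, the events $u\notin K$ and $v\notin K$ are independent, and both hold with probability $(1-y_u)(1-y_v)=d_u+d_v$.
If this is zero, nothing changes.
Otherwise $u$ is added with probability $d_u$ and $v$ with probability $d_v$.
\end{proof}

Define $h\colon[0,1]\to[0,\frac34]$ by
\[
h(x):=\min\left\{\tfrac14+x,\ \tfrac38+\tfrac x2,\ \tfrac34\right\}\text{.}
\]
It is nondecreasing and concave, and it is linear between consecutive points of $\{0,\frac14,\frac34,1\}$.
The \emph{surplus} of a component $T$ with respect to an independent set $I$ of $T$ is
\[
S(T,I):=\sum_{v\in V(T)\setminus I}h(y_v)-y(I)\text{.}
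\]
Since $h\leq\frac34$, nonnegative surpluses will imply ratio $7/4$.

Let $uv$ merge $T_u$ and $T_v$ into $T$, using a split $(d_u,d_v)$ for $(a,b)$.
The \emph{losses} of the split are
\[
\ell_u:=d_u-\bigl(h(b+d_v)-h(b)\bigr)\text{,}\qquad
\ell_v:=d_v-\bigl(h(a+d_u)-h(a)\bigr)\text{.}
\]
Let $I$ be independent in $T$, with restrictions $I_u$ and $I_v$ to the old components.
The definition of the surplus gives
\begin{equation}\label{eq:merge}
S(T,I)\geq S(T_u,I_u)+S(T_v,I_v)-
\begin{cases}
\ell_u&\text{if }u\in I\text{,}\\
\ell_v&\text{if }v\in I\text{,}\\
0&\text{otherwise,}
\end{cases}
\end{equation}
where the surpluses on the right are those before the arrival.
The next lemma says that the total loss is small and can be divided between the two endpoints in any proportion.

\begin{lemma}\label{lem:split}
For $a,b\in[0,1]$, let
\[
\sigma(a,b):=
\begin{cases}
7/32&\text{if }a=b=\frac12\text{,}\\
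1/4&\text{if }(a,b)\neq(\frac12,\frac12)\text{ and at least one of }a,b\text{ lies in }\{0,\frac12\}\text{,}\\
9/32&\text{otherwise.}
\end{cases}
\]
If $X,Y\geq0$ and $X+Y\geq\sigma(a,b)$, then some split for $(a,b)$ has $\ell_u\leq X$ and $\ell_v\leq Y$.
\end{lemma}
\begin{proof}
We first find a split with $\ell_u\leq0$ and $\ell_v\leq\sigma(a,b)$.
For $a,b\in\{0,\frac14,\frac34\}$, \cref{tab:splits} lists splits with $\ell_u=0$, as direct substitution confirms.
If $a=1$ or $b=1$, the split $(0,0)$ has both losses equal to zero.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}lccc@{}}
\toprule
 & $b=0$ & $b=\frac14$ & $b=\frac34$\\
\midrule
$a=0$ & $(\frac5{12},\frac7{12});\ \frac14$ & $(\frac14,\frac12);\ \frac14$ & $(0,\frac14);\ \frac14$\\
$a=\frac14$ & $(\frac13,\frac5{12});\ \frac14$ & $(\frac3{16},\frac38);\ \frac9{32}$ & $(0,\frac3{16});\ \frac3{16}$\\
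$a=\frac34$ & $(\frac18,\frac18);\ \frac18$ & $(\frac1{16},\frac18);\ \frac18$ & $(0,\frac1{16});\ \frac1{16}$\\
\bottomrule
\end{tabular}
\caption{Splits with $\ell_u=0$. Each entry shows $(d_u,d_v)$ followed by $\ell_v$.}
\label{tab:splits}
\end{table}

In general, write $a=\lambda_1a_1+\lambda_2a_2$ and $b=\nu_1b_1+\nu_2b_2$ as convex combinations of consecutive points of $\{0,\frac14,\frac34,1\}$.
Average the splits for the four pairs $(a_i,b_j)$ with coefficients $\lambda_i\nu_j$.
The result is a split for $(a,b)$, because $(1-a)(1-b)$ is affine in each variable.
The values $h(a)$ and $h(b)$ equal the corresponding averages, by piecewise linearity.
The values $h(a+d_u)$ and $h(b+d_v)$ are at least the corresponding averages, by concavity.
Hence each loss is at most the average of the four losses.
In particular, $\ell_u\leq0$ and $\ell_v\leq\frac9{32}$.

The entry $\frac9{32}$ is the only loss above $\frac14$.
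Its coefficient is zero if $a=0$ or $b=0$.
If $a=\frac12$, it has the same coefficient as the entry $\frac18$ below it.
If $b=\frac12$, it has the same coefficient as the entry $\frac3{16}$ to its right.
In all these cases $\ell_v\leq\frac14$.
For $a=b=\frac12$ we get $\ell_v\leq\frac14(\frac9{32}+\frac3{16}+\frac18+\frac1{16})=\frac{21}{128}<\frac7{32}$.

By symmetry, there is a second split with $\ell_v\leq0$ and $\ell_u\leq\sigma(a,b)$.
Average the first and the second with coefficients $Y/(X+Y)$ and $X/(X+Y)$, respectively.
Both losses are convex functions of the split, so $\ell_u\leq\sigma(a,b)X/(X+Y)\leq X$, and likewise $\ell_v\leq Y$.
\end{proof}

Put $s=\frac9{64}$.
By \cref{lem:split} and~\eqref{eq:merge}, two components with surplus at least $s$ can be merged into one with surplus at least $s$.
The difficulty is that a single edge has surplus only $\frac18<s$.
We make up the difference when its component first grows.

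Call a component a \emph{star} if it is a star with at least two edges, and \emph{large} if it contains a path with three edges.
Every component is an isolated vertex, a single edge, a star, or large.
\Cref{tab:bounds} assigns two numbers $A_u,B_u$ to each vertex $u$.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lccc@{}}
\toprule
position of $u$ & $A_u$ & $B_u$ & $A_u+B_u$\\
\midrule
isolated vertex & $0$ & $1/4$ & $1/4$\\
endpoint of a single edge & $1/8$ & $1/8$ & $1/4$\\
center of a star & $3/16$ & $3/32$ & $2s$\\
leaf of a star & $3/32$ & $3/16$ & $2s$\\
vertex of a large component & $s$ & $s$ & $2s$\\
\bottomrule
\end{tabular}
\caption{Lower bounds on the surplus when $u\in I$ (column $A_u$) and when $u\notin I$ (column $B_u$).}
\label{tab:bounds}
\end{table}

When $uv$ arrives, name its endpoints so that $v$ is isolated if either of them is.
The split is chosen as follows, with all quantities taken before the arrival.
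\begin{description}
\item[(R1)] If both endpoints are isolated, use $(\frac12,\frac12)$.
\item[(R2)] If $v$ is isolated and $u$ is an endpoint of a single edge, use $(\frac{11}{32},\frac5{32})$.
\item[(R3)] If $v$ is isolated and $u$ is the center of a star, use $(1-y_u,0)$.
\item[(R4)] Otherwise, use the split with the largest $d_u$ among those satisfying
\[
\ell_u\leq X:=A_u+B_v-s\qquad\text{and}\qquad\ell_v\leq Y:=B_u+A_v-s\text{.}
\]
\end{description}
Rule (R1) creates a single edge, rules (R2) and (R3) create a star, and rule (R4) creates a large component.

\begin{lemma}\label{lem:invariant}
The split in (R4) always exists.
At all times, for every component $T$, vertex $u$ of $T$ and independent set $I$ of $T$, we have $S(T,I)\geq A_u$ if $u\in I$, and $S(T,I)\geq B_u$ if $u\notin I$.
\end{lemma}
\begin{proof}
An isolated vertex has weight $0$, so its two surpluses are $0$ and $h(0)=\frac14$.
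A single edge has weights $\frac12,\frac12$, so its surpluses are at least $h(\frac12)-\frac12=\frac18$.

In a star, the leaves have weights $\frac12,\frac5{32},0,\ldots,0$.
The center has weight $\frac{27}{32}$ if there are two leaves, and $1$ otherwise.
If $I$ consists of all leaves, the surplus is $\frac34-\frac12-\frac5{32}=\frac3{32}$.
Removing a leaf from $I$ increases the surplus by at least $h(0)=\frac14$.
If $I$ consists of the center, the surplus is $\frac58+\frac{13}{32}-\frac{27}{32}=\frac3{16}$ with two leaves, and at least $\frac58+\frac{13}{32}+\frac14-1=\frac9{32}$ with more.
So every $I$ other than the set of all leaves has surplus at least $\frac3{16}$.
This proves both rows for stars.

For large components we use induction on the arrivals.
Consider an application of (R4), with $a=y_u$ and $b=y_v$.
We check the assumptions of \cref{lem:split}.
\begin{itemize}
\item Suppose that $v$ is isolated.
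Then $u$ is a leaf of a star or lies in a large component, so $B_u\geq s$ and $A_u+B_u=2s$.
Hence $X\geq\frac14-s>0$, $Y\geq0$, and $X+Y=\frac14=\sigma(a,0)$.
\item Suppose that neither endpoint is isolated.
Then $A_u,B_u,A_v,B_v\geq\frac3{32}$, so $X,Y\geq\frac3{16}-s>0$.
The sum $X+Y$ is $\frac9{32}$, $\frac14$ or $\frac7{32}$, according to whether none, one or both of the components are single edges.
The endpoints of a single edge have weight $\frac12$, so $X+Y\geq\sigma(a,b)$ in each case.
\end{itemize}
Thus the required split exists.
Now apply~\eqref{eq:merge} to an independent set $I$ of the new component.
If $u\in I$, then $v\notin I$ and the surplus is at least $A_u+B_v-X=s$.
If $v\in I$, it is at least $B_u+A_v-Y=s$.
Otherwise it is at least $B_u+B_v\geq\frac3{16}>s$.
\end{proof}

The guarantee follows by summing over the components.
\randomizedtheorem*
\begin{proof}
\Cref{alg:cover} covers each edge on arrival and never removes a vertex from $K$.
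Let $C$ be a minimum vertex cover of the revealed forest, and let $I=V\setminus C$.
All surpluses are nonnegative by \cref{lem:invariant}, so $y(I)\leq\sum_{v\in C}h(y_v)\leq\frac34|C|$.
By \cref{lem:marginals}, $\E[|K|]=y(C)+y(I)\leq\frac74|C|$.
\end{proof}

\section{Hardness for vertex cover on trees}\label{sec:hardness}

We build a bipartite graph while hiding which of its two sides will be the cheap cover.
The conditional probability that a given side will be \emph{outside} that cover performs a random walk.
Each vertex waits until this probability has dropped to a prescribed level, and then receives new neighbors.
All vertices can follow their own schedules along the same walk, because the walk never skips a level and our estimates need only linearity of expectation.

We describe the construction for groups of vertices, as \cref{sec:vertex} needs this generality.
For trees, every group is a single vertex.

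\subsection{Plans and the random walk}

Fix $\beta\geq0$; the ratio to be tested is $1+\beta$.
A \emph{plan} is a finite recursive object with two associated numbers, its \emph{odds} and its \emph{value}.
\begin{itemize}
\item For each $k\geq0$ there is an \emph{idle} plan with odds $k$ and value $0$.
\item Let $P_1,P_2$ be plans with odds $k_1,k_2$, let $\mu>0$ be rational, and let $k$ satisfy $k_1<k$ and $kk_2<1$.
Then $P=(k,\mu,P_1,P_2)$ is an \emph{active} plan with odds $k$ and value
\begin{equation}\label{eq:value}
\val(P):=\val(P_1)+\min\{k-k_1,\ \mu(1-kk_2)\}-\mu k\bigl(\beta-\val(P_2)\bigr)\text{.}
\end{equation}
\end{itemize}

Fix an active plan $P_0$ with odds $k_0$.
Let $\Lambda$ consist of $0$, $1$, and the numbers $\frac k{1+k}$ and $\frac1{1+k}$ for the odds $k$ of all active plans occurring in $P_0$, including $P_0$ itself.
This is a finite set, symmetric under $x\mapsto1-x$.
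Let $p_0,p_1,\ldots$ be the random walk on $\Lambda$ that starts at $p_0=\frac{k_0}{1+k_0}$ and moves to one of the two neighboring points of $\Lambda$, with the probabilities that make the expected step zero.
The walk stops at the first time $\tau$ with $p_\tau\in\{0,1\}$, which is almost surely finite.

The vertices come in \emph{groups}.
Each group lies on the left or the right side and holds a plan.
The \emph{level} of a group in stage $i$ is $p_i$ on the left and $1-p_i$ on the right.
Levels are martingales that skip no point of $\Lambda$.
So for $\theta\in\Lambda$ with $\theta\leq\pi$ and $\theta<1$, a level currently equal to $\pi$ satisfies
\begin{equation}\label{eq:ruin}
\Pr[\text{the level reaches $1$ before $\theta$}]=\frac{\pi-\theta}{1-\theta}\text{.}
\end{equation}

Initially there is one left group $U_0$ of isolated vertices, and it receives the plan $P_0$ in stage $0$.
In stage $i=0,1,\ldots,\tau$, every group $U$ that holds an active plan $(k,\mu,P_1,P_2)$ and has level $\frac k{1+k}$ \emph{fires}, in some fixed order.
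Firing means the following.
\begin{enumerate}
\item A new group $N$ of $\mu|U|$ vertices arrives on the opposite side, one vertex at a time. Each new vertex is adjacent exactly to the vertices of $U$.
\item The group $U$ receives the plan $P_1$, and $N$ receives the plan $P_2$.
\end{enumerate}
At this moment the levels of $U$ and $N$ are $\frac k{1+k}>\frac{k_1}{1+k_1}$ and $\frac1{1+k}>\frac{k_2}{1+k_2}$.
So neither group fires again in this stage, and a plan with odds $k$ is always received at a level of at least $\frac k{1+k}$.

After stage $\tau$, let $I$ be the set of vertices with level $1$, and let $C$ be the other side.
In a final \emph{completion} stage, we attach a new private leaf to each vertex of $C$.

Since $P_0$ is finite and all $\mu$ are rational, we can choose $|U_0|$ so that all group sizes are integers.
The number of vertices is bounded in terms of $P_0$ and $|U_0|$.
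Hence there are finitely many possible inputs, and a common vertex set can be announced in advance.

\begin{lemma}\label{lem:plan}
For every deterministic fractional algorithm, some outcome of the construction satisfies
\[
\alg-(1+\beta)\opt\ \geq\ \frac{|U_0|}{1+k_0}\bigl(\val(P_0)-\beta\bigr)\text{.}
\]
In particular, if the algorithm is $(1+\beta)$-competitive on these inputs, then $\val(P_0)\leq\beta$.
\end{lemma}
\begin{proof}
Let $y^i$ be the weights at the end of stage $i$, and let $\bar y^i(U)=y^i(U)/|U|$.
These are determined by $p_0,\ldots,p_i$.
The set $C$ covers the final graph, so $\opt\leq|C|$.
The edges of the completion stage are pairwise disjoint and avoid $I$, so $\alg\geq|C|+y^\tau(I)$.
Therefore
\begin{equation}\label{eq:completion}
\alg-(1+\beta)\opt\ \geq\ y^\tau(I)-\beta|C|\text{.}
\end{equation}

Suppose that a group $U$ receives a plan $P$ with odds $k$ in stage $i$, at level $\pi$.
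Let $D$ be the set of vertices created from that moment on by firings of $U$ and, recursively, of the groups so created.
Put
\[
Z(U,P):=y^\tau\bigl((U\cup D)\cap I\bigr)-\beta|D\cap C|\text{.}
\]
We prove by induction on the structure of $P$ that
\begin{equation}\label{eq:claim}
\E\bigl[Z(U,P)\bigm|p_0,\ldots,p_i\bigr]\ \geq\ |U|\Bigl(\bigl(\pi-(1-\pi)k\bigr)\,\bar y^i(U)+(1-\pi)\val(P)\Bigr)\text{.}
\end{equation}

If $P$ is idle, then $D=\emptyset$, and $U\subseteq I$ with probability $\pi$ by~\eqref{eq:ruin}.
Weights never decrease, so the expectation is at least $\pi|U|\bar y^i(U)$.
This implies~\eqref{eq:claim}.

Let $P=(k,\mu,P_1,P_2)$, and apply~\eqref{eq:ruin} with $\theta=\frac k{1+k}$.
With probability $\pi-(1-\pi)k$, the level reaches $1$ before $U$ fires.
Then $Z(U,P)=y^\tau(U)\geq|U|\bar y^i(U)$, which accounts for the first term in~\eqref{eq:claim}.

With the remaining probability $(1-\pi)(1+k)$, the group $U$ fires in some stage $j\geq i$ and creates a group $N$.
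In that case
\[
Z(U,P)=Z(U,P_1)+Z(N,P_2)-\beta|N\cap C|\text{.}
\]
Condition on any history $p_0,\ldots,p_j$ that ends with this firing.
The levels of $U$ and $N$ are $\frac k{1+k}$ and $\frac1{1+k}$, so $N\subseteq C$ with probability $\frac k{1+k}$.
By the induction hypothesis for $P_1$ and $P_2$, the conditional expectation of $Z(U,P)$ is at least
\[
\frac{|U|}{1+k}\Bigl((k-k_1)\,\bar y^j(U)+\val(P_1)+\mu(1-kk_2)\,\bar y^j(N)+\mu k\val(P_2)-\mu k\beta\Bigr)\text{.}
\]
All edges between $U$ and $N$ are covered, so $\bar y^j(U)+\bar y^j(N)\geq1$.
By~\eqref{eq:value}, the displayed expression is at least $\frac{|U|}{1+k}\val(P)$.
Multiplying by the probability $(1-\pi)(1+k)$ gives the second term in~\eqref{eq:claim}.

Finally, apply~\eqref{eq:claim} to $U_0$ and $P_0$.
Here $1-\pi=\frac1{1+k_0}$, and the first term vanishes.
We have $y^\tau(I)-\beta|C|=Z(U_0,P_0)-\beta|U_0\cap C|$, and $U_0\subseteq C$ with probability $\frac1{1+k_0}$.
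So the right-hand side of~\eqref{eq:completion} has expectation at least $\frac{|U_0|}{1+k_0}(\val(P_0)-\beta)$, and some outcome attains at least this much.
\end{proof}

\subsection{Choice of plans for trees}

Let $O$ be the idle plan with odds $0$, and let $Q_0$ be the idle plan with odds $\frac12$.
For $L\geq0$, define
\[
R_L:=(1,1,Q_L,Q_L)\qquad\text{and}\qquad Q_{L+1}:=(\tfrac12,1,O,R_L)\text{.}
\]
In both definitions $k-k_1=1-kk_2=\frac12$, so these are valid plans.
The walk stays in $\{0,\frac13,\frac12,\frac23,1\}$.
A vertex holding $R_L$ gets a child at level $\frac12$, after which both vertices hold $Q_L$.
A vertex holding $Q_{L+1}$ gets a child at level $\frac13$ and becomes idle, and the child holds $R_L$.

\treetheorem*
\begin{proof}
We may assume $c=1+\beta$ with $0\leq\beta<\frac34$.
By~\eqref{eq:value},
\begin{align*}
\val(R_L)&=2\val(Q_L)+\tfrac12-\beta\text{,}\\
\val(Q_{L+1})&=\tfrac12-\tfrac12\beta+\tfrac12\val(R_L)=\val(Q_L)+\tfrac34-\beta\text{.}
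\end{align*}
Hence $\val(R_L)=2L(\frac34-\beta)+\frac12-\beta$, which exceeds $\beta$ for large $L$.
Apply \cref{lem:plan} with $P_0=R_L$ and $|U_0|=1$.
It yields an input on which $\alg>c\cdot\opt$.

Every group is a single vertex, so this input is a growing tree.
A vertex gets at most one edge on creation, at most two by firing, and at most one in the completion stage.
Thus all degrees are at most four.
Randomized algorithms are covered by the reduction in \cref{sec:preliminaries}.
\end{proof}

\section{Hardness in the general vertex arrival model}\label{sec:vertex}

We now allow arbitrary plans.
If a $(1+\beta)$-competitive algorithm exists, \cref{lem:plan} bounds the values of all plans, and~\eqref{eq:value} becomes a difference inequality for their supremum.
We compare this supremum with an explicit function for which the limiting differential inequality is tight.

Put $\gamma=(\kappa^2-1)/4$, so that $\beta^\star=e\sqrt\gamma$.
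For $z\in[0,1]$, define
\begin{gather*}
q(z):=\gamma+z(1-z)\text{,}\qquad
g(z):=\sqrt{q(z)}\,\exp\Bigl(\frac12\int_{1/2}^z\frac{dt}{q(t)}\Bigr)\text{,}\qquad
J(z):=\int_z^1\frac{1-t}{q(t)^2}\,dt\text{,}\\
r(z):=\frac z{g(z)}\text{,}\qquad
\varphi(z):=\frac z{g(z)^2}\text{,}\qquad
\omega(z):=g(z)J(z)\text{.}
\end{gather*}
All these functions are smooth on $[0,1]$, and $q(1-z)=q(z)\geq\gamma>0$.

\begin{lemma}\label{lem:functions}
For all $z\in[0,1]$ the following hold.
\begin{enumerate}
\item[(a)] $g(z)g(1-z)=q(z)$, \ $g'(z)=(1-z)g(z)/q(z)$, \ and $g(1)=\gamma/g(0)=\beta^\star$.
\item[(b)] $r(0)=0$, \ $r'(z)=\gamma/(q(z)g(z))>0$, \ and $1-r(z)r(1-z)=\gamma/q(z)>0$.
\item[(c)] $\omega(z)\geq0$, \ $\omega(0)>0$, \ $\omega(1)=0$, \ and $\omega'(z)=-\varphi(1-z)\,\omega(1-z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first identity in (a) follows from the symmetry of $q$, and the second from $g'/g=(q'+1)/(2q)$.
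Since $q(t)=\kappa^2/4-(t-\frac12)^2$, the choice of $\kappa$ gives
\[
\int_0^1\frac{dt}{q(t)}=\frac2\kappa\ln\frac{\kappa+1}{\kappa-1}=4\text{.}
\]
Hence $g(1)=e\sqrt\gamma$, and $g(0)g(1)=q(0)=\gamma$.
For (b), part (a) shows that both $g(z)r'(z)$ and $1-r(z)r(1-z)$ equal $1-z(1-z)/q(z)=\gamma/q(z)$.

In (c), only the formula for $\omega'$ needs proof.
Integrating
\[
\frac{d}{dt}\,\frac{2t-1}{q(t)}=\frac{\kappa^2}{q(t)^2}-\frac2{q(t)}
\]
over $[0,1]$ gives $\kappa^2\int_0^1q^{-2}=2/\gamma+8=2\kappa^2/\gamma$.
By symmetry, $J(0)=\frac12\int_0^1q^{-2}=1/\gamma$.
The functions $J(z)+J(1-z)$ and $1/q(z)$ therefore agree at $z=0$.
Both have derivative $(2z-1)/q(z)^2$, so they are equal.
Using this and (a),
\[
\omega'(z)=\frac{(1-z)g(z)}{q(z)}\Bigl(J(z)-\frac1{q(z)}\Bigr)
=-\frac{1-z}{g(1-z)}\,J(1-z)
=-\varphi(1-z)\,\omega(1-z)\text{.}\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:critical}
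Let $\beta\geq0$. If every plan has value at most $\beta$, then $\beta\geq\beta^\star$.
\end{lemma}
\begin{proof}
Let $W(k)$ be the supremum of the values of plans with odds $k$.
The idle plans and the assumption give $0\leq W(k)\leq\beta$.
Let $0\leq k_1<k$ and $k_2\geq0$, with $kk_2<1$.
In~\eqref{eq:value}, take suprema over $P_1$ and $P_2$, and let the rational number $\mu$ tend to $(k-k_1)/(1-kk_2)$.
This yields
\begin{equation}\label{eq:W}
W(k)-W(k_1)\ \geq\ (k-k_1)\Bigl(1-\frac{k\,(\beta-W(k_2))}{1-kk_2}\Bigr)\text{.}
\end{equation}

Put $F(z)=\beta-W(r(z))$ and $F^\star(z)=\gamma/g(z)$, and let $H=F-F^\star$.
These functions are bounded; we need no further regularity of $F$.
By \cref{lem:functions}, $H(0)\leq\beta-\beta^\star$, so it suffices to prove $H(0)\geq0$.

Fix a positive integer $n$ and let $z_i=i/n$.
The constants in the error terms below do not depend on $n$ or $i$.
For $1\leq i\leq n$, \cref{lem:functions}(b) lets us apply~\eqref{eq:W} with $k=r(z_i)$, $k_1=r(z_{i-1})$ and $k_2=r(1-z_i)$.
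Since $k-k_1=r'(z_i)/n+O(n^{-2})$ and $F$ is bounded, we obtain
\[
F(z_{i-1})-F(z_i)\ \geq\ \frac1n\Bigl(\frac{\gamma}{q(z_i)g(z_i)}-\varphi(z_i)F(1-z_i)\Bigr)-O(n^{-2})\text{.}
\]
The function $F^\star$ satisfies the same relation with equality, up to $O(n^{-2})$.
Indeed, \cref{lem:functions}(a) gives
\[
-(F^\star)'(z)=\frac{\gamma(1-z)}{q(z)g(z)}=\frac{\gamma}{q(z)g(z)}-\varphi(z)F^\star(1-z)\text{.}
\]
Subtracting, we get
\[
H(z_{i-1})-H(z_i)\ \geq\ -\frac1n\,\varphi(z_i)H(1-z_i)-O(n^{-2})\text{.}
\]

Multiply this by $\omega(z_i)\geq0$ and sum over $i=1,\ldots,n$.
On the left, sum by parts and use $\omega(1)=0$.
On the right, replace $i$ by $n-i$ and use \cref{lem:functions}(c).
The result is
\[
\omega(0)H(0)+\sum_{i=0}^{n-1}\bigl(\omega(z_{i+1})-\omega(z_i)\bigr)H(z_i)
\ \geq\ \frac1n\sum_{i=0}^{n-1}\omega'(z_i)H(z_i)-O(n^{-1})\text{.}
\]
As $\omega$ is smooth and $H$ is bounded, the second term on the left and the first term on the right differ by $O(n^{-1})$.
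Letting $n\to\infty$ gives $\omega(0)H(0)\geq0$, and hence $H(0)\geq0$.
\end{proof}

It remains to combine this with the construction and to identify the constant.
\vertextheorem*
\begin{proof}
By \cref{sec:preliminaries}, it suffices to consider a deterministic fractional algorithm.
Suppose that it is $(1+\beta)$-competitive on bipartite graphs.
The inputs of \cref{sec:hardness} are bipartite and are presented by vertex arrivals.
So \cref{lem:plan} shows that every active plan has value at most $\beta$, and idle plans have value $0\leq\beta$.
By \cref{lem:critical}, $\beta\geq\beta^\star$.

For the upper bound we use the following theorem of Wang and Wong~\cite[Section~4 of the arXiv version]{WangW15}.
If $f\colon[0,1]\to(0,\infty)$ is continuous and $(1-t)/f(t)$ is decreasing, then their fractional algorithm with allocation function $f$ has competitive ratio at most
\[
\max_{z\in[0,1]}\Bigl(1+f(1-z)+\int_z^1\frac{1-t}{f(t)}\,dt\Bigr)
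\]
on general graphs.
Take $f(t)=g(1-t)$.
By \cref{lem:functions}, $(1-t)/f(t)=r(1-t)=g'(t)$ is decreasing.
The expression being maximized equals $1+g(z)+g(1)-g(z)=1+\beta^\star$ for every $z$.
\end{proof}

\subparagraph*{Extensions of the lower bounds.}
Allowing an additive constant in the competitive guarantee does not help.
The excess in \cref{lem:plan} grows without bound with $L$ for trees, and with $|U_0|$ for vertex arrivals.

The proof of \cref{lem:plan} is also unchanged if each vertex announces its side on arrival.
In that model a fractional cover can be rounded without loss~\cite{WangW15}, so $1+\beta^\star$ is optimal for randomized integral algorithms as well.

Finally, the proof uses a group only through its size and its average weight.
We may therefore replace each group $U$ by one vertex of cost $|U|$, and give each completion leaf the cost of its neighbor.
With vertex costs, the lower bound $1+\beta^\star$ thus holds already on growing trees.

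\end{document}
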